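\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\cK{{\mathcal K}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\title{Pairs of entire curves sharing a general projective hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small{\bf Abstract.} Two distinct entire curves in $\bP^n$ cannot have
the same preimage of a hypersurface of degree $d\geq 4n+4$ and keep this
property while deforming with the hypersurface. They can do so when
$d\leq 4n+1$. For a very general hypersurface, the deformation hypothesis
is unnecessary if the pair lies on an algebraic surface in
$\bP^n\times\bP^n$.}
\end{quote}

Two holomorphic maps $f,g:\bC\to\bP^n$ {\em share} a hypersurface $X$ if
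$f^{-1}(X)=g^{-1}(X)$ as sets. One may ask for which $X$ this forces
$f=g$ whenever $f$ is nonconstant. This is a two-point strengthening of
Kobayashi's problem: if $f$ lies in $X$ or avoids it, then all its
reparametrizations share $X$. The question descends from Nevanlinna's five
value theorem (\cite{N}). In higher dimension, Shirosaki (\cite{Sh})
constructed special hypersurfaces with a uniqueness property of this kind
for linearly nondegenerate curves. I know of no published result for
general hypersurfaces of degree linear in $n$.

For a single curve, much more is known. Debarre, Pacienza and P\u aun
(\cite{DPP}), using the vector fields of Voisin (\cite{V}) and Siu
(\cite{S}), showed that an entire curve in a hypersurface of degree
$d\geq 2n$ cannot follow all the deformations of the hypersurface. Guo, Hou
and Xie (\cite{GHX1}) recently proved, for large $n$, that almost every
hypersurface is hyperbolic when $d\geq 2n-2$, and has hyperbolic complement
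when $d\geq 2n+1$.

Our first result is the counterpart for pairs of the theorem of
\cite{DPP}. It locates the critical degree to within two units. Let $S^j$
be the space of forms of degree $j$ in $Z_0,\dots,Z_n$, and write $X_t$ for
the hypersurface defined by $t\in S^d$.

\medskip
\noindent
{\bf Theorem A.} {\em Let $U\subset S^d\setminus\{0\}$ be a connected open
set. Let $f_t,g_t:\bC\to\bP^n$ be holomorphic maps depending
holomorphically on $t\in U$, with $f_t$ nonconstant for some $t$. Assume
that $f_t$ and $g_t$ share $X_t$ for every $t$. If $d\geq 4n+4$, then
$f_t=g_t$ for every $t$. For $2\leq d\leq 4n+1$, there are such families
with $f_t\neq g_t$.}

\medskip
The second result concerns individual curves. Let $T_f(r)$ be the
characteristic function of $f$ with respect to ${\mathcal O}(1)$. Let
$\overline N(r)$ be the counting function of the set
$f^{-1}(X)\cup g^{-1}(X)$, each point being counted once.

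\medskip
\noindent
{\bf Theorem B.} {\em Let $X\subset\bP^n$ be defined by a form of degree
$d\geq 2$ whose coefficients are algebraically independent over $\bQ$. Let
$f\neq g$ be holomorphic maps $\bC\to\bP^n$, not both constant, neither of
which has its image in $X$. Assume that the Zariski closure of
$(f,g)(\bC)$ has dimension at most $2$. Then, outside a set of radii of
finite measure,
$$d\,\bigl(T_f(r)+T_g(r)\bigr)\leq \overline N(r)+
\bigl(4n+3+o(1)\bigr)\max\bigl(T_f(r),T_g(r)\bigr).$$
In particular, $f$ and $g$ do not share $X$ if $d\geq 4n+4$.}

\medskip
These theorems fall short of what one really wants, which is the same
conclusion for every pair of entire curves on a very general hypersurface.
I have not proved that statement. Nor have I settled the question behind
\cite{DPP}, whether entire curves on a very general fiber persist on nearby
fibers. The restriction on the dimension in Theorem B has a single source:
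the second main theorem with truncation at level one is used on the
Zariski closure, and in dimension two this is a theorem of Guo, Hou and Xie
(\cite{GHX2}). The proof shows that the conjectural second main theorem in
higher dimension would remove the restriction.

Here is the plan. As in \cite{DPP}, we complete the Jacobian of the family
by vector fields on the parameter space. In our situation these come from
forms vanishing at both $f(z)$ and $g(z)$. The obvious generators of that
space have a pole in each of the two variables, and using them only gives
the bound $d\geq 6n+1$. Two observations bring the coefficient down to $4$.
First, the Jacobian vanishes to high order where $f$ and $g$ collide.
Second, when collisions are rare, the forms that are really expensive are
governed by an ideal which contains the ideal of a plane conic, and their
total excess cost is bounded independently of $n$.

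\medskip
\noindent{\bf Proof of the theorems.}
We begin with the second observation, which is a statement of linear algebra
over a field with a height.

Let $\cK$ be a field containing $\bC$. A nonarchimedean absolute value on
$\cK$, trivial on $\bC$, gives the maximum norm $\|\cdot\|$ on each
$\cK^m$. A {\em height} on $\cK$ is a real function $h$ on nonzero vectors,
invariant under multiplication by $\cK^*$, with the following property: for
integers $a_i$,
$$\prod_i\|w_i\|^{a_i}\leq 1\ \text{ for all such absolute values}
\quad\Longrightarrow\quad \sum_i a_ih(w_i)\leq 0.\leqno(1)$$
This is essentially the notion of a globally valued field of Ben Yaacov
and Hrushovski. A height is nonnegative, and it is preserved by injective
$\bC$-linear maps. The height of a subspace is that of its Pl\"ucker
vector. A subspace and its annihilator have the same height, and we have
the familiar inequality
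$$h(W+W')+h(W\cap W')\leq h(W)+h(W'),\leqno(2)$$
because its multiplicative form holds for every absolute value.

From now on, forms may have coefficients in $\cK$. Given linearly
independent vectors $x,y\in\cK^{n+1}$, put
$$M_j=\{G\in S^j\otimes\cK : G(x)=G(y)=0\},\qquad
\tau=\max\bigl(h(x),h(y)\bigr),\qquad \lambda=h(x\wedge y).$$
Thus $0\leq\lambda\leq 2\tau$.

\begin{prop}\label{slope}
Assume $\tau>0$. For every subspace $K\subset M_d$ of codimension $\rho$,
$$h(M_d)-h(K)\leq \rho\Bigl(2\tau-\frac\lambda2\Bigr)+\lambda.$$
\end{prop}

\begin{proof}
Set $s=2\tau-\lambda/2$, so that $s\geq\tau$. For $j\geq1$ and
$K\subset M_j$, define
$$E_j(K)=h(M_j)-h(K)-s\dim (M_j/K),\qquad e_j=\sup_K E_j(K).$$
We have $0\leq e_j\leq h(M_j)$, and we must show that $e_d\leq\lambda$.

The supremum is attained, by the usual Harder--Narasimhan argument. Indeed,
(2) gives
$$E_j(K+K')\geq E_j(K)+E_j(K')-e_j.$$
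Consider the largest dimension in which the supremum is approached. Two
subspaces of that dimension whose values are close enough to $e_j$ must
coincide, since otherwise their sum would be larger and almost as good. So
there is a maximizer, and the same inequality shows that there is a largest
one. Call it $I_j$.

The spaces $I_j$ form a homogeneous ideal $I$. To see this, take a nonzero
linear form $u$ with complex coefficients, and write
$uI_j\cap I_{j+1}=uK$. Since $E_j(K)\leq E_j(I_j)$, we have
$h(I_j)-h(K)\leq s\dim(I_j/K)$. By (2), it follows that
$E_{j+1}(I_{j+1}+uI_j)\geq E_{j+1}(I_{j+1})$. Hence $uI_j\subset I_{j+1}$.

Next we bound $r_j=\dim(M_j/I_j)$. Write $x^j$ for evaluation at $x$ on
forms of degree $j$. The coordinates of $x^j\wedge y^j$ lie in the ideal
generated by those of $x\wedge y$, so
$$h(M_j)=h(x^j\wedge y^j)\leq 2(j-1)\tau+\lambda\leq 2j\tau.$$
If $r_j>0$, then $e_j>E_j(M_j)=0$, and therefore $sr_j<2j\tau$. We obtain
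$$r_j\leq 2j-1,\qquad\text{and}\qquad
r_j=2j-1\ \Longrightarrow\ e_j\leq\lambda-\tau\leq\lambda/2.\leqno(3)$$

We now compare consecutive degrees. Let $u$ be a general linear form with
complex coefficients. Such forms are Zariski dense in $S^1\otimes\cK$, so
we may impose on $u$ any nonempty open condition defined over $\cK$. In
particular $u(x)u(y)\neq0$, and restriction identifies $M_{j+1}/uM_j$ with
the space of all forms of degree $j+1$ on the hyperplane $u=0$. Put
$J=I_{j+1}+uM_j$. By (2),
$$h(J)-h(I_{j+1})-s\dim(J/I_{j+1})\leq
E_j\bigl(\{G\in M_j: uG\in I_{j+1}\}\bigr)\leq e_j,$$
that is,
$$e_{j+1}\leq e_j+E_{j+1}(J).\leqno(4)$$
We draw two consequences.

\smallskip
(i) {\em If $J$ has codimension at most one, then
$e_{j+1}\leq e_j+\lambda/2$.} The space $M_{j+1}$ is spanned by the forms
$$(x_aZ_b-x_bZ_a)(y_{a'}Z_{b'}-y_{b'}Z_{a'})Z^\beta,$$
each of height at most $2\tau$. If $J\neq M_{j+1}$, one of them lies
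outside $J$, and (2) gives $E_{j+1}(J)\leq 2\tau-s=\lambda/2$.

\smallskip
(ii) {\em Suppose that there is a line $\ell$, defined over $\cK$, such
that for general $u$ the space $J$ contains all the forms of $M_{j+1}$
vanishing at $p=\ell\cap\{u=0\}$. Then $e_{j+1}\leq e_j$.} If
$J=M_{j+1}$ for one such $u$, this is (4). Otherwise $J$ is the annihilator
of $x^{j+1},y^{j+1},p^{j+1}$. Contracting their exterior product with the
forms displayed in (i), we get, for every absolute value,
$$\|x^{j+1}\wedge y^{j+1}\wedge p^{j+1}\|\geq
\|x^{j+1}\wedge y^{j+1}\|\,
\frac{\|p\wedge x\|\,\|p\wedge y\|}{\|x\|\,\|y\|}\,\|p\|^{j-1}.$$
Therefore
$$E_{j+1}(J)\leq h(x)+h(y)-h(p\wedge x)-h(p\wedge y)-s.\leqno(5)$$
If $\ell$ contains $x$ and $y$, the right side is at most
$2\tau-2\lambda-s\leq0$, and we are done.

Suppose then that $y\notin\ell$, the other case being symmetric. Take
general forms $u_1,\dots,u_N$, any $n+1$ of which are independent, and let
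$p_1,\dots,p_N$ be the corresponding points. For every absolute value,
$$\frac{\|p_i\wedge y\|}{\|p_i\|\,\|y\|}\geq
\max\Bigl(\frac{|u_i(y)|}{\|y\|},\
\frac{\|\ell\wedge y\|}{\|\ell\|\,\|y\|}\Bigr),$$
where $\ell$ also denotes the Pl\"ucker vector of the line. The first term
in the maximum equals $1$ for all but at most $n$ indices. Multiplying
these inequalities and applying (1), we find
$$\sum_{i=1}^N\bigl(h(y)-h(p_i\wedge y)\bigr)\leq
n\bigl(h(\ell)+h(y)\bigr).$$
Given $\varepsilon>0$, we can thus choose $u$ with
$h(p\wedge y)\geq h(y)-\varepsilon$. For this choice, (5) gives
$E_{j+1}(J)\leq\tau+\varepsilon-s\leq\varepsilon$. This proves (ii).

\smallskip
We can now conclude. By (3), $r_1$ is $0$ or $1$. If $r_1=0$, then $e_1=0$
and $I$ contains the ideal of the line through $x$ and $y$. So (ii) applies
in every degree, and $e_d=0$.

If $r_1=1$, then $I_1$ defines a plane, and we work in its coordinate ring.
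By (3), the Hilbert function $r_j+2$ of $I$ is at most $2j+1$, which is the
Hilbert function of a conic. In particular $I$ contains a nonzero quadratic
form $q$ on this plane. Let $j_0$ be the largest $j\leq d$ with
$r_j=2j-1$. Then $e_{j_0}\leq\lambda/2$, so we may assume $j_0<d$.

In that case $I_{j_0+1}$ contains a form $q'$ not divisible by $q$. The
greatest common divisor $c$ of $q$ and $q'$ has degree at most one. On a
general line of the plane, $q/c$ and $q'/c$ restrict to coprime binary
forms. Hence the restriction of the ideal $(q,q')$ to this line has
codimension one in degree $j_0+1$, and it coincides with $(c)$ in all
higher degrees. By (i), $e_{j_0+1}\leq\lambda$. For $j>j_0$ we have
$e_{j+1}\leq e_j$: this follows from (4) if $c$ is constant, and from (ii)
if $c$ is linear.
\end{proof}

\vskip 10pt

We turn to the Jacobian, in a setting that covers both theorems. Let
$\cS\to B$ be a submersion of connected complex manifolds, with fibers of
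dimension $\nu\geq1$. Let $F:B\to S^d$ be a submersion whose values define
smooth hypersurfaces. Consider a holomorphic map
$\cS\to\bP^n\times\bP^n$, generically of rank $\nu$ on the fibers, and
represented by vectors $x,y$ of meromorphic functions. We assume that none
of $x\wedge y$, $F(x)$, $F(y)$ vanishes identically. Let $D$ be the reduced
divisor along which one of the two points lies on the hypersurface.

We are also given meromorphic vector fields of two kinds. The fields
$\eta_1,\dots,\eta_\nu$ generically form a basis of $T_{\cS/B}$. The fields
$\partial_\alpha$, for $|\alpha|=d$, lift holomorphic vector fields on $B$
and satisfy $\partial_\alpha F=Z^\alpha$. Put
$$\Theta=1+\sum_{\eta,\phi}\Bigl|\frac{\eta\phi}{\phi}\Bigr|.$$
Here $\eta$ runs through all these fields, and $\phi$ runs through those of
the functions
$$\frac{x_i}{x_a},\qquad \frac{y_i}{y_a},\qquad
\frac{x_i}{x_a}-\frac{y_i}{y_a},\qquad
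\frac{F(x)}{x_a^d},\qquad \frac{F(y)}{y_a^d}\leqno(6)$$
which are defined and not identically zero. Let $\cK$ be any field of
meromorphic functions containing $\bC$, the coefficients of $F$, the
functions (6) and their derivatives $\eta\phi$.

\begin{prop}\label{jac}
There are a subspace $K\subset M_d$ of codimension at most $2n-1$, defined
over $\cK$, Pl\"ucker vectors $k$ of $K$ and $m$ of $M_d$, and a nonzero
meromorphic section $\omega$ of $\det T^*_{\cS/B}$ with the following
properties. Set
$$R=(\|x\|\,\|y\|)^{2-d}\,\|x\wedge y\|^{n-1}\,\frac{\|m\|}{\|k\|},$$
using Euclidean norms.

{\rm (a)} Over any compact subset of $B$, we have
$|\omega(\eta_1,\dots,\eta_\nu)|\leq C\,\Theta^{2n}R$ almost everywhere.

{\rm (b)} Let $\Gamma\subset\cS$ be a prime divisor which is generically
submersive over $B$. Then $\ord_\Gamma\omega\geq\ord_\Gamma R-1$ if
$\Gamma\subset D$, and $\ord_\Gamma\omega\geq\ord_\Gamma R$ otherwise.
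\end{prop}

\begin{proof}
Let $Q=\cK^{n+1}/\langle x\rangle\oplus\cK^{n+1}/\langle y\rangle$. For a
form $G=\sum G_\alpha Z^\alpha$, write
$\partial_G=\sum G_\alpha\partial_\alpha$. For a matrix $v$ of size $n+1$,
let $F_v$ be the form $Z\mapsto dF_Z(vZ)$. We use three kinds of elements
of $Q$:
$$(\eta_ix,\eta_iy),\qquad
(vx+\partial_{F_v}x,\ vy+\partial_{F_v}y),\qquad
(\partial_Gx,\partial_Gy)\quad(G\in M_d).\leqno(7)$$

These elements span $Q$. Indeed, $vx$ and $vy$ can be prescribed
arbitrarily. When $vx=ax$ and $vy=by$, the values of $F_v$ at $x$ and $y$
are $d\,aF(x)$ and $d\,bF(y)$, which are also arbitrary. So the triples
$(vx,vy,-F_v)$ and $(0,0,-G)$, with $G\in M_d$, span
$Q\oplus(S^d\otimes\cK)$. Their images under
$(w,G)\mapsto w-(\partial_Gx,\partial_Gy)$ are the last two kinds in (7).

Let $Q_0$ be the span of the first two kinds. Choose a basis of $Q_0$
consisting of the $\nu$ elements of the first kind and of elements of the
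second kind given by constant elementary matrices. Let $K$ be the kernel
of the surjection $M_d\to Q/Q_0$. Its codimension $\rho$ is at most
$2n-\nu$. A basis $G_1,\dots,G_\rho$ of $M_d/K$ completes our basis to a
basis $w_1,\dots,w_{2n}$ of $Q$. Put
$$m=k\wedge G_1\wedge\dots\wedge G_\rho,\qquad
\Delta=\det\bigl((x,0),(0,y),w_1,\dots,w_{2n}\bigr),$$
and define $\omega$ by
$\omega(\eta_1,\dots,\eta_\nu)=\Delta/(F(x)F(y))$.

The section $\omega$ does not depend on the $\eta_i$, nor on the lifts
$\partial_\alpha$ of the given fields on $B$. The ratio $|\omega|/R$ is
unchanged if we rescale $x$ or $y$, or choose other forms $G_i$. To prove
(a) at a general point, we may therefore take the $G_i$ orthonormal and
orthogonal to $K$ at that point, so that $\|m\|=\|k\|$. We may also work in
bounded parts of affine charts $x_a=1$ and $y_b=1$, with $a=b$ if
$\delta=\|x\wedge y\|$ is small. What we have to show is then
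$$|\Delta|\leq C\,\Theta^{2n}\,|F(x)F(y)|\,\delta^{n-1}.\leqno(8)$$

Write an element of (7) as $(\dot x,\dot y)$ in these charts. Its
coordinates are $O(\Theta)$. The identity
$dF_x(\partial_Gx)=\partial_G(F(x))-G(x)$ and Euler's formula show, for
each of the three kinds, that
$$dF_x(\dot x)=O(\Theta\,|F(x)|),\qquad
dF_y(\dot y)=O(\Theta\,|F(y)|).$$
When $a=b$, we also have $\dot x-\dot y=O(\Theta\delta)$. For the terms
involving derivatives this comes from the third function in (6). For the
terms $vx$ and $vy$, it holds because $v$ defines a smooth vector field on
the chart.

Since the hypersurface is smooth, either $|F(x)|$ is bounded below, or
$|\partial F/\partial Z_i(x)|$ is bounded below for some $i\neq a$. In the
second case we may replace the row $\dot x_i$ of the determinant by
$dF_x(\dot x)$. The same applies to $y$. This proves (8) when $\delta$ is
bounded below.

When $\delta$ is small, the same alternative holds at both points, with
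the same index $i$. In the second case we make the two replacements, and we
also replace $\dot y_j$ by $\dot y_j-\dot x_j$ for the $n-1$ indices
$j\neq i,a$. This gives (8). In the first case we take all $n$ differences
and obtain the better estimate
$$|\Delta|\leq C\,\Theta^{2n}\delta^n.\leqno(9)$$
Part (a) is proved.

For (b), choose coordinates $\zeta_1,\dots,\zeta_\nu$ on the fibers near a
general point of $\Gamma$, with $\Gamma=\{\zeta_1=0\}$. Take
$\eta_1=\zeta_1\partial/\partial\zeta_1$ and
$\eta_i=\partial/\partial\zeta_i$ for $i>1$, and take holomorphic lifts
$\partial_\alpha$ tangent to $\Gamma$. Then $\Theta$ is bounded, and (a)
gives $\ord_\Gamma\omega\geq\ord_\Gamma R-1$. Assume now
$\Gamma\not\subset D$. If the two points collide along $\Gamma$, then (9)
gains the missing order. If they do not, we use
$\eta_1=\partial/\partial\zeta_1$ instead. The determinant is still bounded,
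while $|F(x)F(y)|$ and $\delta$ are bounded below.
\end{proof}

\begin{rmk}\label{comb}\upshape
The two propositions will be combined as follows. Suppose that a height on
$\cK$ with $\tau>0$, and a real number $\overline N$, satisfy
$$(d-2)\bigl(h(x)+h(y)\bigr)\leq
\overline N+(n-1)\lambda+h(M_d)-h(K).\leqno(10)$$
By Proposition \ref{slope} with $\rho\leq 2n-1$, the right side is at most
$\overline N+(4n-2)\tau+\lambda/2$. Hence
$$d\,\bigl(h(x)+h(y)\bigr)\leq\overline N+(4n+3)\tau.\leqno(11)$$
If moreover $\overline N\leq d\min(h(x),h(y))$, we conclude that
$d\leq 4n+3$.
\end{rmk}

\vskip 10pt

Consider now a family as in Theorem A, with $d\geq 4n+4$, and suppose that
$f_t\neq g_t$ for some $t$. After shrinking, $U$ is a polydisc of smooth
forms, with center $t^0$ and radius larger than $e^2\varrho$ for some
$\varrho>0$. We take $B=U$, $\cS=\bC\times U$ and the coordinate vector
fields. The two maps are represented by nowhere vanishing holomorphic
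vectors $x$ and $y$. The theorem of \cite{DPP} shows that
$F(x)\not\equiv0$, and then $F(y)\not\equiv0$ as well.

For $r\geq1$ and $0\leq\sigma\leq2$, let $\mu_{r,\sigma}$ denote the mean
over the torus
$$|z|=re^\sigma,\qquad |t_\alpha-t^0_\alpha|=\varrho e^\sigma.$$
The mean of a plurisubharmonic function increases with each radius. In
particular, for a nonzero holomorphic function $a$, the means
$\mu_{r,\sigma}(\log|a|)$ are bounded below.

Put $\Lambda_r(\sigma)=\mu_{r,\sigma}\bigl(\log(\|x\|\,\|y\|)\bigr)$. Since
$f_t$ is nonconstant for almost every $t$ on the torus, $\Lambda_r(0)$ tends
to infinity with $r$. For each large $r$, there is $\sigma\in[0,1]$ such
that
$$\Lambda_r\bigl(\sigma+2/\Lambda_r(\sigma)\bigr)\leq
2\Lambda_r(\sigma).\leqno(12)$$
Otherwise, iterating $\sigma\mapsto\sigma+2/\Lambda_r(\sigma)$ from $0$
would make $\Lambda_r$ unbounded on $[0,4/\Lambda_r(0)]$. Fix such a
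$\sigma$ for each $r$, and write simply $\mu$ and $\Lambda$. We need the
following form of the lemma on the logarithmic derivative.

\begin{lem}\label{lld}
We have $\mu(\log\Theta)=O(\log\Lambda)$ as $r\to\infty$.
\end{lem}

\begin{proof}
Put $\varepsilon=1/\Lambda$. Each function (6) is a quotient $\phi=a/b$ of
holomorphic functions, both bounded by $C\|x\|^i\|y\|^j$ for some
$i,j\geq0$. Consider the tori whose radii lie between those for $\sigma$
and those for $\sigma+2\varepsilon$. By (12), the means over these tori of
$\log|a|$, $\log|b|$ and $\log\max(|a|,|b|)$ are $O(\Lambda)$. So is the
mean of $\bigl|\log|\phi|\bigr|$.

Let $\zeta$ be one of the variables $z$ and $t_\alpha-t^0_\alpha$, and let
$R_0$ be its radius. Fix the other variables on their circles. Let $A$ be
the mean of $\bigl|\log|\phi|\bigr|$ over $|\zeta|=R_0e^\varepsilon$, and
let $c_1,\dots,c_l$ be the zeros of $ab$ inside that circle. The average of
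$A$ over the other variables is $O(\Lambda)$. By Jensen's formula, that of
$l$ is $O(\Lambda/\varepsilon)$. On $|\zeta|=R_0$, the Poisson--Jensen
formula gives
$$\Bigl|\frac{\zeta}{\phi}\frac{\partial\phi}{\partial\zeta}\Bigr|
\leq\frac{CA}{\varepsilon^2}+\sum_{i=1}^l\frac{2R_0}{|\zeta-c_i|}.$$
The square root of the right side has mean $O(\sqrt A/\varepsilon+l)$ on
this circle. Therefore $\mu(\Theta^{1/2})=O(\Lambda^2)$, and the lemma
follows from the concavity of the logarithm.
\end{proof}

Every nonzero meromorphic vector on $\bC\times U$ can be written
$w=\phi_w\widetilde w$, where $\widetilde w$ is holomorphic and vanishes
only in codimension at least two. Its characteristic is
$\mu(\log\|\widetilde w\|)$, which is defined up to an additive constant.
Let $\cK$ be the field of meromorphic functions $\phi$ such that $(1,\phi)$
has characteristic $O(\Lambda)$. It contains the $t_\alpha$ and the
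functions (6). It also contains their first derivatives, by Lemma
\ref{lld} and because differentiation at most doubles the polar divisor.
Fix an ultrafilter along which $r\to\infty$, and set
$$h(w)=\lim\ \mu(\log\|\widetilde w\|)/\Lambda.$$

This is a height on $\cK$. Indeed, assume the hypothesis of (1). Applied to
orders along divisors of $\bC\times U$, it shows that
$\prod\phi_{w_i}^{a_i}$ is holomorphic. Next, take a smooth projective
model of the field generated by the coordinates of the $w_i$, on which each
$w_i$ generates an invertible fractional ideal. The hypothesis says that
the product of these ideals, with exponents $a_i$, has no pole. By
compactness, the function $\prod\|w_i\|^{a_i}$, formed with Euclidean
norms, is bounded. Taking means gives
$\sum a_i\mu(\log\|\widetilde w_i\|)\leq O(1)$, as required. Note that
$h(x)+h(y)=1$.

Let $\gamma$ be a holomorphic equation of $D$, and put
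$$\chi=\gamma\;\omega\Bigl(\frac{\partial}{\partial z}\Bigr)\,
\frac{\phi_k}{\phi_{x\wedge y}^{\,n-1}\,\phi_m}.$$
By Proposition \ref{jac}(b), every component of the polar divisor of $\chi$
is tangent to $\partial/\partial z$. This divisor is therefore defined by a
function of $t$ alone, and $\mu(\log|\chi|)$ is bounded below. On the other
hand, Proposition \ref{jac}(a) gives
$$|\chi|\leq C\,\Theta^{2n}\,|\gamma|\,(\|x\|\,\|y\|)^{2-d}\,
\|\widetilde{x\wedge y}\|^{n-1}\,\frac{\|\widetilde m\|}{\|\widetilde k\|}.$$
Take the mean of the logarithm and use Lemma \ref{lld}. We obtain (10),
with $\overline N=\lim\mu(\log|\gamma|)/\Lambda$. Because the curves share
the hypersurface, $\gamma$ divides both $F(x)$ and $F(y)$. Hence
$\overline N\leq d\min(h(x),h(y))$, and Remark \ref{comb} gives
$d\leq 4n+3$. This contradiction proves the first assertion of Theorem A.
The second is the next proposition.

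\begin{prop}\label{sharp}
If $2\leq d\leq 4n+1$, there is a nonempty open set of forms over which
two distinct families of nonconstant entire curves share $X_t$.
\end{prop}

\begin{proof}
Let $l=\lfloor d/2\rfloor\leq 2n$. Choose a binary form $P$ of degree $d$
such that $P(1,z)$ has the simple roots $\pm a_1,\dots,\pm a_l$, and one
further root $b\neq0$ if $d$ is odd. Consider
$$t^0=P(Z_0,Z_1)+\sum_{j=2}^nZ_jP_j(Z_0,Z_1),$$
where the $P_j$ have degree $d-1$. Let $t$ be close to $t^0$, and let
$\iota:\bC^2\to\bC^{n+1}$ be a linear map close to the standard inclusion.
Denote by $z_i^\pm$ the root of $t(\iota(1,z))$ close to $\pm a_i$. We want
to solve the $l$ equations $z_i^++z_i^-=0$ for $\iota$.

Reparametrizing the line moves the left sides in the directions $(1)_i$ and
$(a_i^2)_i$, which span a space of dimension $\min(l,2)$. Moving the line in
the direction of $Z_j$ gives the two vectors
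$$\bigl(c_j(a_i)+c_j(-a_i)\bigr)_i,\qquad
\bigl(a_i(c_j(a_i)-c_j(-a_i))\bigr)_i,$$
where $c_j(z)=P_j(1,z)/\frac{d}{dz}P(1,z)$. By interpolation, these two
vectors can be prescribed arbitrarily. As $l\leq 2+2(n-1)$, we can choose
the $P_j$ so that the differential with respect to $\iota$ is onto $\bC^l$.
The implicit function theorem then provides a solution $\iota_t$,
holomorphic in $t$.

Set $f_t=\iota_t(1,\varphi)$ and $g_t=\iota_t(1,-\varphi)$. For even $d$,
take $\varphi(z)=z$. For odd $d$, take $\varphi(z)=b(t)\tanh z$, where
$b(t)$ is the remaining root; this function omits $\pm b(t)$. In both
cases $f_t$ and $g_t$ share $X_t$.
\end{proof}

\vskip 10pt

It remains to prove Theorem B. We use the following result
(\cite{GHX2}, Theorem 1.1).

\begin{prop}[Guo--Hou--Xie]\label{smt}
Let $S$ be a smooth projective surface, $D$ a reduced divisor with simple
normal crossings, and $A$ an ample line bundle. Every Zariski dense entire
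curve $\varphi:\bC\to S$ satisfies
$$T_{K_S+D}(\varphi,r)\leq\overline N_D(\varphi,r)+
o\bigl(T_A(\varphi,r)\bigr)$$
outside a set of radii of finite measure, where $\overline N_D$ counts
each point of $\varphi^{-1}(D)$ once.
\end{prop}

When $S$ is a curve, the same statement is the classical second main
theorem.

Let $S$ be a resolution of the Zariski closure of $(f,g)(\bC)$. The variety
$S$ and its map to $\bP^n\times\bP^n$ are defined over a finitely generated
field containing the coefficients of $X$. They therefore form the fiber of a
family $\cS\to B$, defined over $\overline\bQ$, at a complex point which is
generic over $\overline\bQ$. Since the coefficients are algebraically
independent, the map $F:B\to S^d$ is dominant. After shrinking $B$, we are
in the setting of Proposition \ref{jac}, with rational vector fields
defined over $\overline\bQ$. The objects $K$, $k$, $m$ and $\omega$ are then
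defined over $\overline\bQ$ too. So they restrict to our fiber without
degenerating, and their orders along divisors are preserved.

These objects depend only on the function field. We may thus choose the
resolution so that $x\wedge y$, $k$ and $m$ define morphisms from $S$ to
projective spaces, and so that $D$ has simple normal crossings on $S$. For
such a vector $w$, let $H_w$ be the pull-back of the hyperplane class; it is
the class of $-\sum_\Gamma\ord_\Gamma(w)\,\Gamma$. Proposition
\ref{jac}(b) says that
$$K_S+D-(d-2)(H_x+H_y)+(n-1)H_{x\wedge y}+H_m-H_k$$
is effective.

The pair $(f,g)$ lifts to a Zariski dense entire curve in $S$. Since
$H_x+H_y$ is big, all characteristic functions of this curve are
$O(T_f+T_g)$. The first main theorem and Proposition \ref{smt} give
$$(d-2)(T_f+T_g)\leq\overline N+(n-1)T_{H_{x\wedge y}}+T_{H_m}-T_{H_k}
+o(T_f+T_g)$$
outside a set of finite measure. Take any sequence of the remaining radii
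tending to infinity, divide by $T_f+T_g$, and pass to the limit along a
nonprincipal ultrafilter. By the first main theorem, the limits of the
characteristic functions define a height on $\bC(S)$. This height satisfies
(10), hence (11). As the sequence was arbitrary, the inequality of
Theorem B follows. Finally, if $f$ and $g$ share $X$, then
$\overline N\leq d\min(T_f,T_g)+O(1)$, which forces $d\leq 4n+3$.
\hfill$\Box$

\end{document}
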